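\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\B}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\allowdisplaybreaks

\begin{document}

\title{Multisymplectic Integrators, Energy Cascades,\\
and the Failure of Backward Error Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symplectic integrators for smooth Hamiltonian ODEs nearly conserve energy for longer than any inverse power of the step size, and for exponentially long times in the analytic case. We prove that neither statement extends to multisymplectic integrators run at a fixed Courant number. For every Courant number, however small, we construct a semilinear wave system on the circle, with a smooth bounded potential and a stationary solution, on which the leapfrog, triangle, rectangle and box schemes all fail. Started from exact values, they generate unbounded energy along a sequence of meshes, within a time polynomial in the number of mesh points. The truncation error sets off a cascade of wave interactions which ends in a resonance with the time step. A second example, lattice electrodynamics with a polynomial potential, exhibits the same failure for an analytic Lagrangian and spatially constant data.
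\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks whether the long-time energy theorem for symplectic integrators carries over to multisymplectic integrators for nonlinear PDEs. We show that it does not, even if the exact solution is stationary and the starting values contain no error.

For ODEs the theory is classical. A symplectic method with step $\tau$ is close to the flow of a modified Hamiltonian. So long as the numerical orbit stays in a compact set, the energy error remains small for times $\tau^{-M}$, for every $M$, when the Hamiltonian is smooth. It remains small for times $e^{C/\tau}$ when the Hamiltonian is analytic. See Neishtadt [1984], Benettin and Giorgilli [1994], and Hairer, Lubich and Wanner [2006, Chapter IX]. Marsden, Patrick and Shkoller [1998] introduced variational integrators for field theories, observed excellent energy behavior over thousands of sine-Gordon soliton collisions, and asked for the connection with Neishtadt's analysis. Such behavior has since been a principal reason for using these methods and the related ones of Bridges and Reich [2001].

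The difficulty is that a wave equation is integrated at a fixed Courant number, so the time step times the highest frequency does not tend to zero. Formal modified equations were derived by Moore and Reich [2003] and McLachlan and Offen [2022]. Rigorous results are mainly of three kinds. Some assume that the computed solution stays regular (Cano [2006], Wulff and Oliver [2016]). Some treat small solutions (Cohen, Hairer and Lubich [2008], Abou Khalil and Bernier [2024]). Others reach a fixed power of the step size, with an exponent determined by a CFL condition (Faou and Gr\'ebert [2011], Faou, Maierhofer and Schratz [2025]). Gauckler, Hairer and Lubich [2018] pointed out the lack of long-time theorems for multisymplectic methods. Resonances with the time step are known to damage energy conservation (Schlick, Mandziuk, Skeel and Srinivas [1998], Hairer and Lubich [2000]), but they act on the highest frequencies, of which smooth data contain almost nothing. It was therefore reasonable to hope that the ODE theorem survives for smooth data.

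We give two counterexamples. Theorem \ref{main} concerns smooth semilinear wave systems. It covers the explicit leapfrog method and the three schemes of Marsden, Patrick and Shkoller, at every Courant number $c$. One fixed initial condition, whose exact evolution is stationary, acquires energy $h^{-1/2}$ by time $h^{-C(1+1/c)}$ along a sequence of mesh widths $h\to0$. Theorem \ref{gauge} concerns a gauge theory with a polynomial Lagrangian, for which Neishtadt's exponential estimate would be the expected one. For each Courant number in a dense set, a suitable such theory has spatially constant data which acquire energy $h^{-1}$ in polynomial time, on every fine mesh.

In both examples a very small wave is carried to the scale of the mesh. There it meets an interaction whose frequencies add up to a nonzero multiple of $2\pi/\tau$. The mesh cannot distinguish this from a true resonance, and the interaction creates energy.

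Several ideas are borrowed. Transfer of energy along a chain of resonant modes is the mechanism of Colliander, Keel, Staffilani, Takaoka and Tao [2010]. Chains with Fibonacci frequencies were studied by Vladimirova, Shavit and Falkovich [2021]. Choosing the solution first and the potential afterwards follows Tao [2016], and the use of cutoff functions to build a drifting orbit of a symplectic map goes back to Herman (see Marco and Sauzin [2003]). No result from these works is needed in the proofs.

\paragraph{Outline of paper.}
\begin{itemize}
\item[\S2] We describe the integrators, state the main theorem, and compute the discrete Noether charge of a plane wave.
\item[\S3] We construct slowly modulated discrete waves with prescribed charge, and show that the truncation error provides a slow clock.
\item[\S4] We arrange the waves into a cascade and find a small potential for which the cascade is an exact numerical solution. This proves the main theorem.
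\item[\S5] We treat the analytic gauge theory. This section is independent of \S3 and \S4.
\item[\S6] We discuss the scope of the results and what is left open.
\end{itemize}

\section{Variational Integrators for Nonlinear Wave Systems}

\paragraph{The integrators.}
Consider a vector-valued field $u(t,x)$, with $x\in\mathbb R/2\pi\mathbb Z$, and the Lagrangian $\frac12|u_t|^2-\frac12|u_x|^2-V(u)$. The field equation is
\begin{equation}\label{pde}
u_{tt}-u_{xx}+\nabla V(u)=0.
\end{equation}
Let $h=2\pi/N$, $\tau=ch$, $x_j=jh$ and $t_n=n\tau$. The {\bfi Courant number} $c>0$ is held fixed. With $\delta_t^2$ and $\delta_x^2$ the centered second difference quotients, put
\[
P=(1+\alpha_xh^2\delta_x^2)\delta_t^2-(1+\alpha_t\tau^2\delta_t^2)\delta_x^2,
\qquad
(Mu)^n_j=\sum_{\mu,\nu\in\{0,1\}}m_{\mu\nu}u^{n+\mu}_{j+\nu},
\]
where the $m_{\mu\nu}$ are nonnegative and have sum one. After summation by parts, the action $-\tau h\sum\bigl(\frac12u\cdot Pu+V(Mu)\bigr)$ is a sum of discrete Lagrangians, one for each rectangle of the mesh. Its discrete Euler--Lagrange equations are
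\begin{equation}\label{scheme}
Pu+M^*\nabla V(Mu)=0,
\end{equation}
so their solutions satisfy the discrete multisymplectic form formula.

\begin{defn}
The scheme (\ref{scheme}) is {\bfi admissible} if $\alpha_t,\alpha_x\in[0,\frac14]$, $(\alpha_t,\alpha_x)\ne(0,\frac14)$, and
\[
b:=s(1-s)-\tfrac1{12}\neq0,\qquad\text{where } s=m_{01}+m_{11}.
\]
\end{defn}
The following schemes are admissible. The last three are those derived in Marsden, Patrick and Shkoller [1998, \S5].
\[
\begin{array}{l|c|c|l|c}
 &\alpha_t&\alpha_x&Mu&b\\ \hline
\text{leapfrog}&0&0&u^n_j&-1/12\\
\text{triangle}&0&0&\frac13(u^n_j+u^{n+1}_j+u^{n+1}_{j+1})&5/36\\
\text{rectangle}&1/4&0&\text{mean of the four vertices}&1/6\\
\text{box}&1/4&1/4&\text{mean of the four vertices}&1/6
\end{array}
\]
On fields proportional to $e^{ikx}$, with $\kappa=kh$, we have
\begin{equation}\label{Psym}
P=A\,\delta_t^2+\frac4{h^2}\sin^2\frac\kappa2,
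\qquad A=1+4(\alpha_tc^2-\alpha_x)\sin^2\frac\kappa2>0.
\end{equation}
If $\tau^2\sup|D^2V|<\min A$, the contraction principle shows that (\ref{scheme}) determines $u^{n+1}$ uniquely from $u^n$ and $u^{n-1}$, and continuously in $V\in C^2$. We measure the energy by
\[
E^n=h\sum_j\Bigl(\frac12\Bigl|\frac{u^{n+1}_j-u^n_j}\tau\Bigr|^2
+\frac12\Bigl|\frac{u^n_{j+1}-u^n_j}h\Bigr|^2+V(u^n_j)\Bigr).
\]

\paragraph{The main theorem.}
Let the field take values in $\mathbb R^{17}=\mathbb C\times\mathbb R\times\mathbb C\times\mathbb C^6$, and write $u=(z,q,y,\psi)$. Fix a smooth compactly supported function $V_0$ with
\[
V_0(u)=-\tfrac12|z|^2+\tfrac12q|y|^2\qquad\text{for }|u|\le10^5.
\]
Let $\mathcal V$ be the set of smooth potentials $V$, bounded together with each of their derivatives, such that $V-V_0$ vanishes to infinite order on $\{|z|=1\}$. With uniform convergence of each derivative, $\mathcal V$ is a complete metric space. For every $V\in\mathcal V$,
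\[
u_*(x)=(e^{ix},0,0,0)
\]
is a stationary solution of (\ref{pde}) with energy zero. The starting values $u^0_j=u^1_j=u_*(x_j)$ are exact, and $E^0=O(h^2)$.

\begin{thm}\label{main}
Fix an admissible scheme and a Courant number $c>0$. There is an integer $p\le C_0(1+1/c)$, with $C_0$ an absolute constant, and a residual set of potentials $V\in\mathcal V$ with the following property. For infinitely many $N$, the solution of (\ref{scheme}) with $u^0=u^1=u_*$ satisfies
\[
E^n>h^{-1/2}\qquad\text{at some time } t_n\le h^{-6p}.
\]
\end{thm}

A countable intersection of residual sets is residual. Thus a single potential serves for all four schemes and all rational Courant numbers. Nor can the growth be removed by modifying the energy: a function of two time levels which is bounded on the starting values and tends to infinity with $E^n$, uniformly in $h$, cannot be nearly conserved.

\paragraph{Plane waves.}
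Put $K=MM^*$. The operators $P$, $M$ and $M^*$ commute, so $u=M^*\xi$ solves (\ref{scheme}) whenever
\begin{equation}\label{xi}
P\xi+\nabla V(K\xi)=0.
\end{equation}
We work with this form of the scheme. Suppose that a complex component is $\xi^ne^{ikx_j}$. Let $m_\mu=m_{\mu0}+m_{\mu1}e^{i\kappa}$, $\nu_0=|m_0|^2+|m_1|^2$ and $\nu_1=m_1\bar m_0$. For small $\kappa$ define $\theta=\theta(\kappa)\ge0$ by $A\sin^2(\theta/2)=c^2\sin^2(\kappa/2)$. Then
\begin{equation}\label{PK}
P\xi=\frac A{\tau^2}\bigl(\xi^{n+1}+\xi^{n-1}-2\cos\theta\,\xi^n\bigr),\qquad
K\xi=\nu_0\xi^n+\nu_1\xi^{n+1}+\bar\nu_1\xi^{n-1}.
\end{equation}
The numerical frequency is $\omega(k)=\theta(kh)/\tau$, an even function of $k$. On $\xi^n=e^{-in\vartheta}$ the operator $K$ is multiplication by $\hat K(\vartheta)=|m_0+m_1e^{-i\vartheta}|^2$.

\paragraph{The discrete charge.}
Let $\Gamma=\nu_0+2\nu_1\cos\theta$, and define the {\bfi charge}
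\[
Q^{n+1/2}=\frac A\tau\Bigl(\im\nu_1\,\bigl(|\xi^n|^2+|\xi^{n+1}|^2\bigr)
-\im\bigl(\Gamma\,\bar\xi^n\xi^{n+1}\bigr)\Bigr).
\]
This is the Noether charge of phase rotation. For a resolved wave it is approximately the frequency times the squared amplitude.

\begin{lemma}\label{charge}
For every sequence $\xi^n$,
\begin{equation}\label{balance}
-\im\bigl(\overline{K\xi}\,P\xi\bigr)^n=\frac{Q^{n+1/2}-Q^{n-1/2}}\tau .
\end{equation}
If $\xi^{n+1}=e^{d-i\vartheta}\xi^n$, then $\tau Q^{n+1/2}=|\xi^n||\xi^{n+1}|\,W(\vartheta,d)$, where
\[
W(\vartheta,d)=A\bigl(\re\Gamma\sin\vartheta+2\im\nu_1\,(\cosh d-\cos\theta\cos\vartheta)\bigr).
\]
Moreover $W(\theta,0)=A\hat K(\theta)\sin\theta$, and $W=\sin\vartheta$ when $k=0$.
\end{lemma}
\paragraph{Proof.}
Expand $\overline{K\xi}\,P\xi$ using (\ref{PK}). The two terms containing both $\xi^{n+1}$ and $\xi^{n-1}$ are complex conjugates, so they have no imaginary part in total. The other terms contribute $A\tau^{-2}$ times
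\[
\im(\Gamma\bar\xi^n\xi^{n+1})-\im(\Gamma\bar\xi^{n-1}\xi^n)
-\im\nu_1\,\bigl(|\xi^{n+1}|^2-|\xi^{n-1}|^2\bigr).
\]
This is (\ref{balance}). The remaining statements follow by substitution.
\quad$\blacksquare$
\medskip

As $\kappa$, $c\kappa$ and $\vartheta$ tend to zero, the quantities $A$, $\hat K$, $\partial_\vartheta W$ and $|\theta'(\kappa)|/c$ tend to one, uniformly over admissible schemes. Hence there is an absolute constant $\kappa_1\in(0,\frac1{10})$ such that all four lie in $[\frac12,2]$ for $0<|\kappa|\le\kappa_0:=\kappa_1/(1+c)$ and $|\vartheta|\le4\kappa_1$. We fix
\begin{equation}\label{p}
p=\Bigl\lceil\frac{2\pi}{c\kappa_0}\Bigr\rceil,\qquad
\omega_*=\frac\pi{p\tau},\qquad \epsilon=h^{6p}.
\end{equation}
Then $p\ge3$ and $\tau\omega_*\le\theta(\kappa_0)$.

\section{Slowly Modulated Discrete Waves}

From now on $h$ is small, $L=\log(1/h)$, and $\eta\in(0,\frac1{10}]$ is fixed. Constants may depend on $\eta$, $c$ and the scheme, but not on $h$. A quantity is $O(h^\infty)$ if it is $O(h^M)$ for every $M$.

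\paragraph{Slow functions.}
Let $\B$ be the algebra of $h$-dependent smooth functions of $\sigma\in[-\eta,5\eta]$ whose $C^m$ norms are at most $C_mL^{C_m}$ for every $m$. A {\bfi weight} is a positive function $w$ with $\log w\in\B$. Products, powers and sums of weights are weights; for sums, use the fact that $\log(1+e^x)$ has bounded derivatives. The space $w\B$ is closed under differentiation, and $w\B\subset w'\B$ if $w,w'$ are weights with $w\le Cw'$.

The {\bfi slow time} $\sigma(t)$ is the solution of
\[
\dot\sigma=v(\sigma),\qquad\sigma(0)=0,
\]
where $v$ is a weight with $\epsilon\le v\le h$, and $v=h$ for $\sigma\le2\eta+h$. Put $\sigma_n=\sigma(t_n)$. For a function $f$ of $\sigma$, let $f^\pm$ be its composition with the time $\pm\tau/2$ flow of $v$. For times of order $\tau$ this flow differs from the identity by an element of $h^2\B$, so composition with it preserves each space $w\B$. Integrating $vf'$ and $v(vf')'$ along the flow gives
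\begin{equation}\label{shift}
f^\pm-f\in\tau v\,w\B,\qquad f^++f^--2f\in(\tau v)^2w\B,
\qquad\text{if } f'\in w\B.
\end{equation}

\paragraph{Waves with prescribed charge.}
A {\bfi wave} of wavenumber $k$ is a grid function
\[
\xi^n_j=\exp\bigl(\ell(\sigma_n)-i\Phi^n+ikx_j\bigr),\qquad
\Phi^{n+1}-\Phi^n=\vartheta^+(\sigma_n),
\]
with $\ell$ and $\vartheta$ real functions of $\sigma$. Put $d=\ell^+-\ell^-$. By Lemma \ref{charge}, the charge of the wave is the value at $\sigma(t_n+\tau/2)$ of the function
\begin{equation}\label{Q}
Q=\tau^{-1}e^{\ell^++\ell^-}W(\vartheta,d).
\end{equation}
The ratios $\xi^{n\pm1}/\xi^n$ are the values at $\sigma_n$ of $R_\pm=\exp\bigl(\pm(d^\pm-i\vartheta^\pm)\bigr)$. Thus there are functions $\mathsf k$ and $\lambda$ of $\sigma$ such that
\[
K\xi=\mathsf k\,\xi,\qquad -P\xi=\lambda\,K\xi,
\]
provided $\mathsf k\ne0$. The wave solves (\ref{xi}) exactly when the corresponding component of $\nabla V$ equals $\lambda K\xi$. Equation (\ref{balance}) becomes
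\begin{equation}\label{imlambda}
|K\xi|^2\im\lambda=(Q^+-Q^-)/\tau .
\end{equation}

\begin{lemma}\label{wave}
Let $Q$ and $\Omega$ be weights, and suppose that either
\[
\text{\rm(a)}\ \ 0<|kh|\le\kappa_0\text{ and }\Omega=\omega(k),
\qquad\text{or}\qquad
\text{\rm(b)}\ \ k=0\text{ and }h\le\Omega\le90.
\]
Then there is a wave of wavenumber $k$ and charge $Q$ such that $e^{2\ell}$ is a weight comparable to $Q/\Omega$, and
\[
\vartheta\in\tau\Omega+(\tau v)^2\B,\qquad
\mathsf k\in\hat K(\tau\Omega)+\tau v\B.
\]
In case {\rm(a)}, $\lambda\in v\Omega\B$, and $\lambda$ vanishes wherever $Q$ is constant during the preceding and following time steps. In case {\rm(b)}, $\lambda\in\Omega^2+h\B$.
\end{lemma}
\paragraph{Proof.}
Put $\theta_0=\tau\Omega$, so that $\theta_0\ge\tau v$. By Lemma \ref{charge}, $W(\theta_0,0)$ is a weight comparable to $\theta_0$. Define $\ell$ by $e^{2\ell}W(\theta_0,0)=\tau Q$. By (\ref{shift}), $d\in\tau v\B$. Equation (\ref{Q}) now reads
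\[
W(\vartheta,0)=W(\theta_0,0)\,e^{2\ell-\ell^+-\ell^-}-2A\im\nu_1\,(\cosh d-1),
\]
and its right side lies in $W(\theta_0,0)+(\tau v)^2\B$. Since $\partial_\vartheta W\ge\frac12$, it has a solution $\vartheta\in\theta_0+(\tau v)^2\B$.

By (\ref{shift}), both $d^\pm-d$ and $\vartheta^\pm-\theta_0$ belong to $\tau v\theta_0\B$. Therefore $R_\pm\in e^{\mp i\theta_0}+\tau v\B$, which gives the assertion about $\mathsf k$, and
\[
R_++R_-\in2\cosh(d-i\theta_0)+\tau v\theta_0\B=2\cos\theta_0+\tau v\theta_0\B .
\]
Hence $P\xi/\xi\in2A\tau^{-2}\bigl(\cos\theta_0-\cos\theta(\kappa)\bigr)+v\Omega\B$. The first term is zero in case (a). In case (b) it lies in $-\Omega^2+h^2\B$, and $\hat K(\theta_0)\in1+h^2\B$. Finally, where $Q$ is constant in case (a), we have $d=0$ and $\vartheta=\theta(\kappa)$, so that $P\xi=0$.
\quad$\blacksquare$

\paragraph{The truncation error as a clock.}
The function $e^{ix}$ is stationary for $z_{tt}-z_{xx}-z=0$, but not for its discretization. Its numerical amplitude changes on the time scale $1/h$. We use this amplitude to tell the slow time.

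\begin{lemma}\label{clock}
There is a wave $\xi_z$ of wavenumber one with the following properties.
\begin{itemize}
\item[\rm(i)] $M^*\xi_z=e^{ix}$ at $n=0,1$, and $P\xi_z=K\xi_z$ while $\sigma_n\le2\eta$.
\item[\rm(ii)] The function $\lambda_z$ is real, and $\lambda_z+1\in h^2\B$.
\item[\rm(iii)] $|K\xi_z|=r(\sigma_n)$, where $r\to\cosh(\sqrt{-b}\,\sigma)$ in $C^\infty[0,4\eta]$ as $h\to0$.
\end{itemize}
\end{lemma}
\paragraph{Proof.}
For $k=1$ the equation $P\xi=K\xi$ is $a\xi^{n+1}+a_0\xi^n+\bar a\xi^{n-1}=0$, where $a=A\tau^{-2}-\nu_1$ and
\[
a_0+2\re a=\frac4{h^2}\sin^2\frac h2-\Bigl(1-4s(1-s)\sin^2\frac h2\Bigr)=bh^2+O(h^4).
\]
Since $\im\nu_1=O(h)$, we have $\arg a=O(h^3)$ and $|a|=\re a+O(h^4)$. The characteristic roots are therefore $e^{-i\arg a\pm\gamma\tau h}$, with $\gamma^2\to-b\ne0$. The solution equal to one at $n=0,1$ is
\[
e^{-in\arg a}\bigl(\cosh(\gamma ht_n)+O(h)\sinh(\gamma ht_n)\bigr),
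\]
where $O(h)$ stands for a constant. The operator $M^*$ multiplies each characteristic mode by $1+O(h)$. So this solution is the image under $M^*$ of a solution $e^{-in\arg a}\,\Xi(ht_n)$, where $\Xi\to\cosh(\sqrt{-b}\,\sigma)$ with all derivatives. We call the latter the free solution.

By (\ref{balance}) the free solution has a constant charge $Q_z$. Its increments $d$ and $\vartheta$ are $O(h^2)$, and $W(0,0)=O(h^3)$, so $\tau Q_z=O(h^2)$. Now put $\ell=\log|\Xi(\sigma)|$ and solve (\ref{Q}) for $\vartheta$ with $Q=Q_z$. This gives $\vartheta\in h^2\B$. With the appropriate initial phase, the resulting wave agrees with the free solution as long as $v=h$, which proves (i).

The function $\lambda_z$ is real by (\ref{imlambda}). Since $d-i\vartheta\in h^2\B$, (\ref{shift}) gives $R_\pm\in1+h^2\B$ and $R_++R_-\in2+h^4\B$. By (\ref{Psym}) and (\ref{PK}), both $P\xi_z/\xi_z$ and $\mathsf k$ lie in $1+h^2\B$. This proves (ii) and (iii).
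\quad$\blacksquare$
\medskip

The limit in (iii) is strictly monotone on $[0,4\eta]$. For small $h$, then, $r$ has an inverse on $r([\eta,4\eta])$ whose derivatives are bounded uniformly in $h$. A function of $\sigma\in[\eta,4\eta]$ may consequently be regarded as a function of $|z|$, and used as a coefficient in the potential.

\section{The Cascade}

We shall prove the following quantitative statement, from which Theorem \ref{main} follows by a category argument.

\begin{prop}\label{prop}
For all sufficiently small $h$ there are a function $V_h\in C^\infty_c(\mathbb R^{17})$ and a solution $u^0,\dots,u^{n_*+1}$ of (\ref{scheme}), with potential $V_0+V_h$, such that:
\begin{itemize}
\item[\rm(i)] $\|V_h\|_{C^m}\le C_mh^{1/5}$ for every $m$, and $V_h$ vanishes near $\{|z|=1\}$;
\item[\rm(ii)] the support of $V_h$ and all the points $(Mu)^n_j$ lie in $\{||z|-1|\le2\eta^2\}$;
\item[\rm(iii)] $u^0=u^1=u_*$, $t_{n_*}\le h^{-6p}$, and the spatial difference term in $E^{n_*}$ is at least $C^{-1}h^{-3/4}$.
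\end{itemize}
\end{prop}

The component $y$ will carry a wave of wavenumber zero, the {\bfi pump}, whose frequency $\Omega$ is tuned by the component $q$. The components $\psi$ will carry {\bfi pairs} of waves with wavenumbers $\pm k_j$. Two successive pairs produce a third whose frequency is nearly the sum of theirs, and the pump supplies the difference. The lower pair is emptied in the process, so that its components can be used again. The mesh scale is reached after only $O(L)$ such steps, and this is what allows the potential to be smooth.

\paragraph{The frequencies.}
Let $\phi=(1+\sqrt5)/2$, and choose $J$ so that $20\le\omega_*\phi^{1-J}<20\phi$. Then $\phi^J$ is comparable to $1/h$. For $0\le kh\le\kappa_0$, consecutive values of $\omega(k)$ differ by at most $2$. We can therefore choose integers $0<k_j\le\kappa_0/h$ whose frequencies $\omega_j=\omega(k_j)$ satisfy
\[
\bigl|\omega_j-(\omega_*\phi^{j-J}-10)\bigr|\le1,\qquad1\le j\le J.
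\]
Since $\phi^2=\phi+1$, it follows that
\begin{equation}\label{mismatch}
7\le\omega_{j+1}-\omega_j-\omega_{j-1}\le13,\qquad
9\le\omega_*-\omega_J\le11,\qquad 9\le\omega_1,\omega_2\le45.
\end{equation}
Group the six components of $\psi$ into three couples. Pair $j$ is stored in the couple numbered $j$ modulo $3$, and $X_j$ denotes the product of the two components of that couple. The index $a$ will run over the pump and the members of all the pairs. We write $u_a$ for the component in which wave $a$ is stored, and $\Omega_a$ for its frequency, which is $\Omega$ or $\omega_j$.

\paragraph{The interactions.}
Divide $[2\eta,3\eta]$ into $2J+3$ equal {\bfi slots}. Their length is comparable to $1/L$. Fix a smooth nondecreasing function on $[0,1]$ which is $0$ on $[0,\frac14]$ and $1$ on $[\frac34,1]$, and let $\mathsf s\in\B$ be its rescaling to a given slot. Put
\[
\chi=\frac1{1+\exp\bigl(L^2(1-2\mathsf s)\bigr)},\qquad\chi_0=\frac1{1+e^{L^2}}=O(h^\infty).
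\]
Then $\chi$ increases from $\chi_0$ to $1-\chi_0$, both $\chi$ and $1-\chi$ are weights, and $\chi'\in\chi(1-\chi)\B$.

The odd-numbered slots are given, in order, to the following $J+2$ {\bfi interactions}. Each is specified by a monomial $\mathfrak m$, a constant pump frequency $\Omega$, and an amount of charge $D$.
\[
\begin{array}{l|l|l|l}
 &\mathfrak m&\Omega&D\\ \hline
\text{(A)}&y&h&h^{3/2}\\
\text{(B}_j),\ j=1,2&\bar yX_j&2\omega_j&\phi^{j-1}h^{3/2}/12\\
\text{(C}_j),\ 2\le j<J&\bar y\bar X_{j-1}\bar X_jX_{j+1}&2(\omega_{j+1}-\omega_j-\omega_{j-1})&Q^{\rm in}_{j-1}/(1-\chi_0)\\
\text{(D)}&(yX_J)^p&2(\omega_*-\omega_J)&h^{1/4}
\end{array}
\]
Here $Q^{\rm in}$ is the charge on entering the slot. In each even-numbered slot we interpolate $\log\Omega$ by means of $\mathsf s$, and outside $[2\eta,3\eta]$ we keep $\Omega$ constant. In the second slot we also interpolate $\log v$ from $\log h$ to $\log\epsilon$; afterwards $v=\epsilon$. Thus $\Omega$ and $v$ are weights, and $h\le\Omega\le90$ by (\ref{mismatch}).

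Let $n_a$ be the exponent of wave $a$ in $\mathfrak m$, counted negatively for a conjugate factor. The wavenumbers satisfy $\sum n_ak_a=0$ in every interaction, while
\begin{equation}\label{res}
\sum_an_a\tau\Omega_a=
\begin{cases}
\tau h&\text{in (A)},\\
0&\text{in (B) and (C)},\\
2\pi&\text{in (D)}.
\end{cases}
\end{equation}
The last line is the resonance with the time step.

\paragraph{The charges.}
During an interaction we prescribe
\begin{equation}\label{MR}
Q_a=Q_a^{\rm in}+n_aD(\chi-\chi_0),
\end{equation}
and at all other times we keep the charges constant. The two members of pair $j$ have the same charge $Q_j$. The pump is {\bfi born} at the start of (A), pair $j\le2$ at the start of (B$_j$), and pair $j+1$ at the start of (C$_j$). Before its birth a wave has charge $D\chi_0$, with $D$ taken from the slot in which it is born. In that slot its charge is therefore $D\chi$. In (C$_j$) the charge of pair $j-1$ is $D(1-\chi)$, and this pair {\bfi dies} at the end of the slot. Pairs stored in the same couple have disjoint lives.

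Up to errors $O(h^\infty)$, interaction (C$_j$) replaces the charges $(Q,\phi Q)$ of pairs $j-1,j$ by the charges $(Q/\phi,Q)$ of pairs $j,j+1$. Errors are amplified by at most a constant factor per step, so after $O(L)$ steps they are still $O(h^\infty)$. Hence in (C$_j$),
\[
D=\phi^{2-j}h^{3/2}/12+O(h^\infty)\ge C^{-1}h^{5/2},
\]
and $Q_j$ stays comparable to $D$. In (B) and (C) the pump loses altogether at most $(1+\phi+\phi^2)h^{3/2}/12+O(h^\infty)$, which is less than half its charge. In (D) each charge which varies is a positive constant plus $pD\chi$.

It follows that all the $Q_a$ are weights, with bounds independent of $a$. A living wave has charge at least $C^{-1}h^{5/2}$, apart from a factor $\chi$ in the slot of its birth and a factor $1-\chi$ in the slot of its death. At the end, $Q_J$ is comparable to $h^{1/4}$.

Let $\xi_a$ be the waves which Lemma \ref{wave} provides for these data, and put $U_a=K\xi_a$. Then $|U_a|^2$ is a function of $\sigma$ comparable to $Q_a/\Omega_a$, and it lies in $h^{1/4}\B$. For the component $q$ we take the spatially constant function
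\[
\xi_q=\Omega^2-h^2,
\]
which vanishes until the second slot. By (\ref{shift}), $K\xi_q\in\Omega^2+h^2\B$ and $P\xi_q\in h^2\B$.

\paragraph{The coupling coefficients.}
We use the real gradient $\nabla_u=2\partial_{\bar u}$ on each complex component.

\begin{lemma}\label{coupling}
For each interaction there is a function $g\in h^2\B$, supported inside its slot, such that at every grid point in that slot
\begin{equation}\label{force}
\nabla_{u_a}\re\bigl(g(\sigma_n)\mathfrak m\bigr)\big|_{U}=i\,(\im\lambda_a)\,U_a
\end{equation}
for each wave $a$ which occurs in $\mathfrak m$. On the support of $g$, the values of $\mathfrak m(U)$ at grid points are those of a function $\mathsf m\in\B$.
\end{lemma}
\paragraph{Proof.}
The speed $v$ is constant in the slot. The value $\mathfrak m(U)$ does not depend on $x_j$. It is $\exp(-i\sum n_a\Phi_a^n)$ times a function of $\sigma_n$, formed from the $e^{\ell_a}$ and the $\mathsf k_a$. By (\ref{res}) and Lemma \ref{wave}, the increment $\sum n_a\vartheta_a$ is congruent modulo $2\pi$ to a function in $\tau v\B$. Multiply this function by a cutoff which is supported in the slot and equals one on its middle three quarters, and call the product $\beta$. The sum
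\[
\Psi(\sigma)=\sum_{l\ge0}\beta\bigl(\sigma-(l+\tfrac12)\tau v\bigr)
\]
has $O(1/\tau v)$ nonzero terms, so $\Psi\in\B$. It satisfies $\Psi(\sigma+\tau v)-\Psi(\sigma)=\beta(\sigma+\tau v/2)$. In the middle part of the slot, therefore, $\sum n_a\Phi_a^n$ is congruent to $\Psi(\sigma_n)$ plus a constant. This defines $\mathsf m$, and
\[
\mathsf m^{\pm1}\in w^{\pm1}\B,\qquad w=\prod_a(Q_a/\Omega_a)^{|n_a|/2}.
\]

Put $S=D(\chi^+-\chi^-)/\tau$ and $g=-iS/\mathsf m$. Since $g\mathfrak m(U)=-iS$ is purely imaginary, differentiation gives
\[
\bar U_a\nabla_{u_a}\re(g\mathfrak m)\big|_U=in_aS
\]
for either sign of $n_a$. By (\ref{imlambda}) and (\ref{MR}), $n_aS=|U_a|^2\im\lambda_a$. This proves (\ref{force}).

By (\ref{shift}), $S\in vD\chi(1-\chi)\B$. In (A) we have $w=h^{1/4}\chi^{1/2}$, so $g\in h^{9/4}\B$. In the other interactions $v=\epsilon$, the degree of $\mathfrak m$ is at most $3p$, and $\Omega_a\le C/h$. A pair being born or dying contributes exactly one factor $\chi$ or $1-\chi$ to $w$. Hence $w\ge C^{-1}\chi(1-\chi)h^{21p/4}$, and $g\in h^{3p/4}\B\subset h^2\B$.
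\quad$\blacksquare$
\medskip

The role of the discrete Noether theorem in this argument may be put as follows.
\begin{quote}\it
The balance of charge is the only obstruction to realizing these slowly modulated waves by a potential. It allows interaction {\rm(D)}, which increases every charge involved, because the mesh identifies the frequency $2\pi/\tau$ with zero.
\end{quote}

\paragraph{Proof of Proposition \ref{prop}.}
Let $n_*$ be the last index with $\sigma_n\le3\eta$. Since $v\ge\epsilon$, we have $t_{n_*}\le h^{-6p}$. Define $\xi$ as follows. Its $z$ and $q$ components are $\xi_z$ and $\xi_q$. Every other component equals the living wave stored there, and is zero if there is none. At birth and death a wave has amplitude $O(h^\infty)$, so this truncation creates only jumps of that size. All the points $K\xi$ lie in $|u|<10^4$.

{\it The main part of the potential.} Put
\[
\mu_a=\re\lambda_a\ \text{ for the pairs},\qquad
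\mu_y=\re\lambda_y-K\xi_q,\qquad
f=-P\xi_q-\tfrac12|U_y|^2 .
\]
These functions of $\sigma$ belong to $h^{1/4}\B$. For a pair this is because $\lambda_a$ is supported in the slots where that pair interacts, and there $v\Omega_a\le C\epsilon/h$. Let $\rho(\sigma)$ be a fixed cutoff, supported in $(\frac32\eta,4\eta)$ and equal to one on $[2\eta,\frac72\eta]$. Define
\[
H(\sigma,q,y,\psi)=\rho\,\Bigl(\frac12\sum_a\mu_a|u_a|^2+fq+\sum\re(g\,\mathfrak m)\Bigr),
\]
the last sum being over the interactions. Let $Y(\sigma)$ be the function obtained from $\partial_\sigma H$ on replacing $|u_a|^2$, $q$ and $\mathfrak m$ by $|U_a|^2$, $K\xi_q$ and $\mathsf m$. Define $Z$ by
\[
Z'=\rho\,(\lambda_z+1)\,rr'-Y,\qquad Z(\eta)=0.
\]
Then $Y,Z\in h^{1/4}\B$. Let $V_1$ be $H+Z$, evaluated at $\sigma=r^{-1}(|z|)$ and multiplied by fixed cutoffs which act only where $\sigma>\frac72\eta$ or $|u|>10^4$. We arrange that $V_1$ vanishes near $\sigma=4\eta$. It also vanishes for $\sigma\le\frac32\eta$, and so extends by zero to a smooth function of compact support. Its $C^m$ norm is $O(h^{1/4}L^{C_m})$.

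{\it The defect.} Consider
\[
e^n_j=\bigl(P\xi+\nabla(V_0+V_1)(K\xi)\bigr)^n_j,\qquad0\le n\le n_*.
\]
First ignore the effect of truncation. For a living wave, the quadratic terms of $V_0+V_1$ give the force $(\re\lambda_a)U_a$. The interaction gives $i(\im\lambda_a)U_a$ by Lemma \ref{coupling}, and $\im\lambda_a=0$ when the wave does not interact. So the equation of that wave holds. A component without a living wave feels no force. The equation for $q$ holds by the choice of $f$. The force on $z$ is
\[
\Bigl(-1+\frac{Y+Z'}{rr'}\Bigr)K\xi_z=\lambda_zK\xi_z,
\]
where we have used $\lambda_z(\sigma_n)=-1$ when $\sigma_n\le2\eta$. Thus the equation for $z$ holds as well. Truncation changes each of these identities by $O(h^\infty)$, and so does the cutoff $\rho$ in the equation for $q$, since $f=O(h^\infty)$ for $\sigma\le2\eta$. Therefore $e^n_j=O(h^\infty)$. Moreover $e^n_j=0$ when $\sigma_n\le\frac32\eta$, since then only $z$ is nonzero and $\nabla V_1$ vanishes.

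{\it Removing the defect.} Write $U^n_j=(K\xi)^n_j$. A point $U^n_j$ with $\sigma_n>\frac32\eta$ is at distance at least $C^{-1}\tau\epsilon$ from all the others. Indeed, $|z|$ separates different times by Lemma \ref{clock}(iii), and $\arg z$ separates different $j$. Let $\chi_1$ be a bump function supported in the unit ball and equal to one near the origin, and put
\[
V_2(u)=-\sum_{n,j}\chi_1\Bigl(\frac{u-U^n_j}{h^2\epsilon}\Bigr)\;e^n_j\cdot(u-U^n_j).
\]
The nonzero terms have disjoint supports. Hence $\nabla V_2(U^n_j)=-e^n_j$, and every $C^m$ norm of $V_2$ is $O(h^\infty)$. With $V_h=V_1+V_2$, the field $\xi$ solves (\ref{xi}) exactly, and $u=M^*\xi$ solves (\ref{scheme}).

Statement (i) is now clear. Statement (ii) follows from Lemma \ref{clock}(iii), because $|b|\le\frac16$. The starting values are $u_*$ by Lemma \ref{clock}(i). At the final time, pair $J$ consists of two free plane waves of squared amplitude comparable to $Q_J/\omega_J$, that is, to $h^{5/4}$. Since $k_Jh$ is bounded away from zero, their spatial difference quotients have squared modulus comparable to $h^{-3/4}$. This proves (iii).
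\quad$\blacksquare$

\paragraph{Proof of Theorem \ref{main}.}
Let $\mathcal O_N$ be the set of $V\in\mathcal V$ such that $\tau^2\sup|D^2V|<\min A$ and such that the solution starting from $u_*$ has $E^n>h^{-1/2}$ at some time $t_n\le h^{-6p}$. Only finitely many steps are involved, so $\mathcal O_N$ is open.

Potentials which agree with $V_0$ on some set $\{||z|-1|\le\delta\}$ are dense in $\mathcal V$, by Taylor's formula and a cutoff. Given such a potential $V$, choose $\eta$ with $2\eta^2<\delta$. By Proposition \ref{prop}(ii), the solution constructed there also solves the scheme for $V+V_h$. Since $V$ is bounded, $V+V_h\in\mathcal O_N$ for all large $N$. Also $V+V_h\to V$ in $\mathcal V$. Thus $\bigcup_{N\ge N_0}\mathcal O_N$ is open and dense for every $N_0$. The intersection of these sets is the required residual set, and it is dense by Baire's theorem. The bound on $p$ follows from (\ref{p}).
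\quad$\blacksquare$

\section{An Analytic Field Theory}

The preceding construction depends on cutoff functions. We now show that the failure also occurs when the Lagrangian is a polynomial. In this example an electric field takes the place of the cascade.

\paragraph{Scalar electrodynamics.}
Fix an integer $p\ge3$. Consider two complex fields $\psi_\pm$ of opposite charge on the circle, coupled to a gauge potential $a$. In the temporal gauge the Lagrangian is
\begin{equation}\label{qed}
\frac12a_t^2+\frac14\sum_\pm\Bigl(|\partial_t\psi_\pm|^2-|(\partial_x\mp ia)\psi_\pm|^2\Bigr)
-\frac12\Bigl|(\psi_+\psi_-)^p+\frac1{2p}\Bigr|^2 .
\end{equation}
We use the usual gauge-invariant discretization of the covariant derivative (Wilson [1974]). Time derivatives become forward difference quotients, the potential is evaluated at the vertices, and $(\partial_x\mp ia)\psi_\pm$ becomes $(e^{\mp iha_j}\psi_{\pm,j+1}-\psi_{\pm,j})/h$. The resulting variational integrator is explicit and multisymplectic, and its linear stability range is $c<1$. The energy $E^n$ is $h$ times the sum over $j$ of the discrete Lagrangian, with the signs of the spatial derivative and potential terms reversed.

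\begin{thm}\label{gauge}
Let $c=\sin(\pi l/2p)$, where $0<l<p$ and $l$ is prime to $p$. For every sufficiently small $h$ there are spatially constant starting values, satisfying the discrete Gauss constraint, with the following properties. The quantities $a-2$, $\psi_\pm$ and their difference quotients in time are initially $O(h^{1/2})$, and
\[
E^n\ge h^{-1}\qquad\text{at some time }t_n\le h^{-4p}.
\]
\end{thm}
As $l$ and $p$ vary, these Courant numbers are dense in $(0,1)$. The starting values converge to the stationary solution $a=2$, $\psi_\pm=0$, and their energy is bounded. Consequently no analogue of Neishtadt's estimate can hold uniformly on bounded sets of analytic data.

\paragraph{Proof.}
We look for solutions which are independent of $j$ and have $\psi_+=\psi_-=h\zeta$. The two charge densities cancel, so the Gauss constraint holds. Put $\beta=\pi-ha$, and let $\Delta^2$ be the undivided second difference in time. The discrete Euler--Lagrange equations reduce to
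\begin{equation}\label{red}
\Delta^2\beta=c^2h^4|\zeta|^2\sin\beta,\qquad
\Delta^2\zeta=-w\zeta-\mu F(\zeta),
\end{equation}
where
\[
w=4c^2\cos^2\frac\beta2,\qquad\mu=c^2h^{2p},\qquad
F(\zeta)=\bar\zeta^{2p-1}+2ph^{2p}|\zeta|^{4p-2}\zeta .
\]
Let $\theta=\pi l/p$, so that $2-4c^2=2\cos\theta$. Choose $\varphi_0$ with $e^{-2ip\varphi_0}=i$, and prescribe
\[
\zeta^0=he^{i\varphi_0},\qquad\zeta^1=he^{i(\varphi_0-\theta)},\qquad\beta^0=h^{2p}.
\]
We shall choose $\beta^1$ so that the energy grows for $n>0$. The starting values of the theorem are then found by following the same solution backwards.

{\it Step 1: keeping $\beta$ small.} Let $n_1=\lceil h^{-4p}\rceil$. On the right sides of (\ref{red}), temporarily replace $\beta$ by the nearest point of $[-h^{2p},h^{2p}]$. Then $\Delta^2\beta^n$ is a nonnegative multiple of $\beta^n$. If $\beta^1=\beta^0$, the sequence is nondecreasing and $\beta^{n_1}>0$. If $\beta^1=0$, it is decreasing and $\beta^{n_1}<0$. By continuity, some $\beta^1\in(0,\beta^0)$ gives $\beta^{n_1}=0$. The discrete maximum principle then yields $0\le\beta^n\le h^{2p}$ for $0\le n\le n_1$. So the replacement was inactive, and we have a solution of (\ref{red}) with $|w-4c^2|\le c^2h^{4p}$ on this interval.

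{\it Step 2: resonant growth.} Define $B_n$ and $C_n$ by requiring that $\zeta^m=B_ne^{-im\theta}+C_ne^{im\theta}$ for $m=n,n+1$. Then $B_0=he^{i\varphi_0}$, $C_0=0$, and
\[
B_n-B_{n-1}=\frac{ie^{in\theta}G^n}{2\sin\theta},\qquad
C_n-C_{n-1}=-\frac{ie^{-in\theta}G^n}{2\sin\theta},
\]
where $G=(4c^2-w)\zeta-\mu F(\zeta)$. Suppose that $h\le|B|\le2h^{-1/2}$ and $|C|\le|B|/2$. Then $G=-\mu\bar\zeta^{2p-1}(1+o(1))$ as $h\to0$, and
\[
\varsigma:=p\mu|B|^{2p-2}/\sin\theta=o(1),
\]
both uniformly. We sum the increments over $2p$ consecutive steps, during which $B$ and $C$ change by $O(\varsigma|B|)$. Since $l$ is prime to $p$, the only monomials of $\bar\zeta^{2p-1}$ which survive are $\bar B^{2p-1}$ and $\bar B^{p-1}\bar C^p$ in the equation for $B$, and $\bar B^p\bar C^{p-1}$ and $\bar C^{2p-1}$ in the equation for $C$. Write $B=|B|e^{i(\varphi_0+\varphi)}$ and $s=|C|/|B|$. Because $p\ge3$, the changes over these $2p$ steps satisfy
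\begin{align*}
\Delta\log|B|&=\varsigma\bigl(\cos2p\varphi+O(s^3)+o(1)\bigr),\\
\Delta\varphi&=\varsigma\bigl(-\sin2p\varphi+O(s^3)+o(1)\bigr),\\
\Delta s&\le\varsigma\bigl(-s\cos2p\varphi+O(s^2)+o(1)\bigr).
\end{align*}
Fix a small $\delta>0$. For small $h$ the region $|\varphi|\le\delta$, $s\le\delta$ is invariant: each of $|\varphi|$ and $s$ decreases when it exceeds $\delta/2$, and changes by $o(1)$ otherwise. In this region $\Delta\log|B|\ge\varsigma/2$. Each doubling of $|B|$ thus takes $O(\mu^{-1}|B|^{2-2p})$ steps, and $|B|$ reaches $h^{-1/2}$ after $O(h^{2-4p})$ steps, well before $n_1$. At that moment
\[
E^n\ge4\pi\cos^2(\beta/2)\,|\zeta|^2\ge h^{-1}.
\]

{\it Step 3: the past of the solution.} Equations (\ref{red}) are reversible. We label the solution by $m=-n$, put $\alpha=\pi-\beta=ha$, and consider the range in which $\alpha^m\ge h$ and $m\le h^{-3}L^2$, where again $L=\log(1/h)$. In this range $\beta^m$ is increasing and convex, so $w^m$ is decreasing. Define $R_m\ge0$ by
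\[
R_m^2=|\zeta^m-\zeta^{m-1}|^2+\frac{w^m}{4-w^m}\,|\zeta^m+\zeta^{m-1}|^2 .
\]
For fixed $w$ this quadratic form is conserved by $\Delta^2\zeta=-w\zeta$, and it is an increasing function of $w$. Hence
\[
R_{m+1}\le R_m+C\mu|F(\zeta^m)|,\qquad|\zeta^m|\le CR_m/\alpha^m .
\]
We have $R_0=O(h)$ and $\mu h^{-3}L^2=o(h^2)$. Induction therefore gives $R_m\le Ch$ and $|\zeta^m|\le Ch/\alpha^m\le C$ throughout the range.

The quantity $\im(\bar\zeta^m\zeta^{m+1})$ has initial modulus $h^2\sin\theta$ and changes by $O(\mu)$ per step. So it remains comparable to $h^2$, and of any two consecutive values of $|\zeta|^2$ at least one exceeds $C^{-1}h^2$. While $\beta\le\pi/2$, it follows that $\Delta^2\beta\ge C^{-1}h^6\beta$ on at least every second step. Thus $\beta$ doubles within $O(h^{-3})$ steps, and reaches $\pi/2$ within $O(h^{-3}L)$ steps. By convexity, there is a first index $m_*=O(h^{-3}L)$ with $\alpha^{m_*}\le2h$.

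Before that index, $0\le\Delta^2\beta\le Ch^6/\alpha\le Ch^5$. Multiplying by $\beta^{m+1}-\beta^{m-1}$ and summing, we find that $\beta^{m+1}-\beta^m=O(h^{5/2})$. In particular $\alpha^{m_*}\ge h$, so the estimates above hold up to $m_*$.

Take the levels $m_*$ and $m_*-1$ as starting values. There $a=2+O(h^{3/2})$, and its difference quotient is $O(h^{5/2})/(h\tau)=O(h^{1/2})$. Also $\psi_\pm=h\zeta=O(h)$, with difference quotient at most $hR_{m_*}/\tau=O(h)$. The total time until $E^n\ge h^{-1}$ is $O(h^{-2}L+h^{3-4p})$, which is less than $h^{-4p}$.
\quad$\blacksquare$

\paragraph{Remark.}
Along this solution $a$ grows to about $\pi/h$. The size of $a$ has no gauge-invariant meaning: multiplying $\psi_\pm$ by $e^{\mp ikx}$, for a suitable integer $k$, returns $a$ to $[0,1)$ and turns $\psi_\pm$ into plane waves of wavenumber $\mp k$. As in \S4, a wave has been carried from the lowest modes to the scale of the mesh.

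\section{Concluding Remarks}

\paragraph{What the geometry guarantees.}
The solutions above satisfy the discrete multisymplectic form formula exactly, as well as the discrete Noether theorem for every vertical symmetry of the Lagrangian. Time translation is not such a symmetry. The mesh retains only translations by multiples of $\tau$, so frequencies need balance only modulo $2\pi/\tau$. Lowering the Courant number raises the order of the interaction needed to exploit this, but does not exclude it.

\paragraph{Regularity hypotheses.}
Theorem \ref{main} shows that regularity of the numerical solution, when it is assumed in backward error analysis, cannot be replaced by regularity of the data. It cannot even be replaced by regularity of the exact solution for all time, since $u_*$ is stationary and analytic.

\paragraph{Several space dimensions.}
A field depending on one space coordinate is also a field on a torus of any dimension. The leapfrog and gauge examples therefore persist in every dimension, and for small $c$ they lie inside the linear stability range.

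\paragraph{What is not proved.}
The theorems concern the worst case. The orbits are delicate, $u_*$ is linearly unstable, and we make no claim about typical data or about computations with rounding errors. The potential in Theorem \ref{main} is smooth rather than analytic, and the field has seventeen components. In Theorem \ref{gauge} the Lagrangian is analytic, but the data depend on $h$ and the Courant number is resonant. We do not claim that either time exponent is optimal. Whether the failure occurs for (\ref{pde}) with an analytic potential, and in particular for the scalar sine-Gordon equation, is not decided here. A positive theorem for that equation would have to use special features of it, such as integrability or analyticity, since multisymplecticity and smoothness do not suffice.

\subsection*{References}
\addcontentsline{toc}{section}{References}
\begin{description}

\item Abou Khalil, C. and J. Bernier [2024] Almost conservation of the harmonic actions for fully discretized nonlinear Klein--Gordon equations at low regularity. arXiv:2406.12363.

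\item Benettin, G. and A. Giorgilli [1994] On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms. {\it J. Stat. Phys.} {\bf 74}, 1117--1143.

\item Bridges, T.J. and S. Reich [2001] Multi-symplectic integrators: numerical schemes for Hamiltonian PDEs that conserve symplecticity. {\it Phys. Lett. A} {\bf 284}, 184--193.

\item Cano, B. [2006] Conserved quantities of some Hamiltonian wave equations after full discretization. {\it Numer. Math.} {\bf 103}, 197--223.

\item Cohen, D., E. Hairer and C. Lubich [2008] Conservation of energy, momentum and actions in numerical discretizations of non-linear wave equations. {\it Numer. Math.} {\bf 110}, 113--143.

\item Colliander, J., M. Keel, G. Staffilani, H. Takaoka and T. Tao [2010] Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation. {\it Invent. Math.} {\bf 181}, 39--113.

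\item Faou, E. and B. Gr\'ebert [2011] Hamiltonian interpolation of splitting approximations for nonlinear PDEs. {\it Found. Comput. Math.} {\bf 11}, 381--415.

\item Faou, E., G. Maierhofer and K. Schratz [2025] Fully discrete backward error analysis for the midpoint rule applied to the nonlinear Schr\"odinger equation. arXiv:2505.03271.

\item Gauckler, L., E. Hairer and C. Lubich [2018] Dynamics, numerical analysis, and some geometry. {\it Proc. Int. Congress of Mathematicians, Rio de Janeiro.} arXiv:1710.03946.

\item Hairer, E. and C. Lubich [2000] Long-time energy conservation of numerical methods for oscillatory differential equations. {\it SIAM J. Numer. Anal.} {\bf 38}, 414--441.

\item Hairer, E., C. Lubich and G. Wanner [2006] {\it Geometric Numerical Integration.} Second Edition, Springer-Verlag.

\item Marco, J.-P. and D. Sauzin [2003] Stability and instability for Gevrey quasi-convex near-integrable Hamiltonian systems. {\it Publ. Math. IH\'ES} {\bf 96}, 199--275.

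\item Marsden, J.E., G.W. Patrick and S. Shkoller [1998] Multisymplectic geometry, variational integrators, and nonlinear PDEs. {\it Comm. Math. Phys.} {\bf 199}, 351--395.

\item McLachlan, R.I. and C. Offen [2022] Backward error analysis for variational discretisations of PDEs. {\it J. Geom. Mech.} {\bf 14}, 447--471.

\item Moore, B. and S. Reich [2003] Backward error analysis for multi-symplectic integration methods. {\it Numer. Math.} {\bf 95}, 625--652.

\item Neishtadt, A. [1984] The separation of motions in systems with rapidly rotating phase. {\it J. Appl. Math. Mech.} {\bf 48}, 133--139.

\item Schlick, T., M. Mandziuk, R.D. Skeel and K. Srinivas [1998] Nonlinear resonance artifacts in molecular dynamics simulations. {\it J. Comput. Phys.} {\bf 140}, 1--29.

\item Tao, T. [2016] Finite-time blowup for a supercritical defocusing nonlinear wave system. {\it Anal. PDE} {\bf 9}, 1999--2030.

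\item Vladimirova, N., M. Shavit and G. Falkovich [2021] Fibonacci turbulence. {\it Phys. Rev. X} {\bf 11}, 021063.

\item Wilson, K.G. [1974] Confinement of quarks. {\it Phys. Rev. D} {\bf 10}, 2445--2459.

\item Wulff, C. and M. Oliver [2016] Exponentially accurate Hamiltonian embeddings of symplectic A-stable Runge--Kutta methods for Hamiltonian semilinear evolution equations. {\it Proc. Roy. Soc. Edinburgh A} {\bf 146}, 1265--1301.

\end{description}
\end{document}
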